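\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\uu}{{\scriptstyle{\mathscr{U}}}}
\newcommand{\vv}{{\scriptstyle{\mathscr{V}}}}
\newcommand{\ww}{{\scriptstyle{\mathscr{W}}}}
\newcommand{\om}{\varOmega}
\newcommand{\oh}{{\varOmega_h}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\NNN}{\mathbb{N}_0}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Ned}{\mathcal{N}}
\newcommand{\sn}{\hat\sigma_n}
\newcommand{\snh}{\hat\sigma_{n,h}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}

\begin{document}

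\title{The exact enrichment degree of the practical DPG method}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how far the test space of the practical discontinuous
Petrov--Galerkin (DPG) method must be enriched on simplicial meshes. With
trial degree $p$ and test degree $r$ in $N$ dimensions, the existing theory
asks for $r\ge p+N$, whereas computations commonly use $r=p+2$. For the
Laplace equation there are two thresholds, and we find both exactly, for all
$N$ and $p$. The field variables and the trace are unique and quasioptimal if
and only if $r\ge p+1$, and a quasioptimal flux can then be recovered facet by
facet. The whole method is stable on all shape regular meshes if and only if
$r-p\ge\min\{N,\lfloor(1+\sqrt{8p+1})/2\rfloor\}$, except for explicitly listed
pairs $(N,p)$ where the threshold is lower by one. In particular, when $p=3$
or $p\ge5$, the choice $r=p+2$ gives a singular stiffness matrix on every
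tetrahedral mesh, so that no Fortin operator exists. The same happens for
linear elasticity and for the Maxwell equations. We prove that their field
variables nevertheless remain quasioptimal, without locking in the first case
and on sufficiently fine meshes in the second.
\end{abstract}

\maketitle

\section{Introduction}

This paper answers the question of how large the test degree of the
discontinuous Petrov--Galerkin (DPG) method has to be on simplicial meshes.
Gopalakrishnan and Qiu~\cite{GQ} gave a sufficient condition, on which much of
the later theory rests (see the survey~\cite{DGacta}). We give conditions that
are necessary and sufficient for the Laplace equation. We then settle the
status of the test degree favored in practice for linear elasticity and for
the Maxwell equations.

To state the question, let $U$ and $V$ be real Hilbert spaces, let $b$ be a
bounded bilinear form on $U\times V$, and let $\uu\in U$ solve
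\begin{equation}\label{eq:exact}
  b(\uu,\vv)=l(\vv),\qquad\forall\vv\in V.
\end{equation}
Choose finite dimensional subspaces $U_h\subset U$ and $V^r\subset V$, and let
$T^r\ww\in V^r$ be the Riesz representative of $b(\ww,\cdot)$ on $V^r$. The
\emph{practical DPG method} seeks $\uu_h\in U_h$ with
\begin{equation}\label{eq:dpg}
  b(\uu_h,T^r\ww)=l(T^r\ww),\qquad\forall\ww\in U_h.
\end{equation}
In an ultraweak formulation, $U_h$ consists of field variables of degree $p$ on
the elements and of matching traces and fluxes on the element boundaries. The
space $V^r$ consists of discontinuous piecewise polynomials of degree $r$. The
\emph{enrichment degree} $r-p$ governs the cost of the element computations.

The analysis in~\cite{GQ} uses a Fortin operator, that is, a bounded map
$\varPi:V\to V^r$ with $b(\ww,\vv-\varPi\vv)=0$ for all $\ww\in U_h$. In $N$
space dimensions it is built from facet bubbles and needs $r\ge p+N$. Later
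constructions cover other equations, other norms and smaller test
spaces~\cite{CDG,CG,DZ,FH,NPD}, but for general $p$ they do not lower this
degree. Practitioners commonly take $r=p+2$, which is written $\Delta p=1$ when
orders are counted along the exact sequence. Such small enrichments are
justified by numerical experience (see, e.g., \cite{MHDG,VRKD}). On tetrahedra,
this choice lies outside the general theory.

We find that two different questions are involved. The first is whether the
method is \emph{stable}, meaning that all unknowns obey a discrete inf-sup
condition whose constant depends on the mesh only through its shape
regularity. Put
\begin{equation}\label{eq:m}
  m(N,p)=\max\Big\{d\le N:\ \binom d2\le p\Big\}
  =\min\Big\{N,\Big\lfloor\frac{1+\sqrt{8p+1}}2\Big\rfloor\Big\}.
\end{equation}
Call $(N,p)$ \emph{exceptional} if $p=\binom N2+1$, or if $N=2$ and $p$ is even
and positive. Set
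\begin{equation}\label{eq:delta}
  \delta(N,p)=
  \begin{cases}
    m(N,p)-1&\text{if $(N,p)$ is exceptional},\\
    m(N,p)&\text{otherwise}.
  \end{cases}
\end{equation}
\emph{The method for the Laplace equation is stable if and only if
$r\ge p+\delta(N,p)$.} The first values of $\delta$ are as follows.
\[
\begin{array}{c|cccccccccc}
p&0&1&2&3&4&5&6&7&8&9\\ \hline
N=2&1&2&1&2&1&2&1&2&1&2\\
N=3&1&2&2&3&2&3&3&3&3&3\\
N=4&1&2&2&3&3&3&4&3&4&4\\
N\ge5&1&2&2&3&3&3&4&4&4&4
\end{array}
\]
Thus, for fixed $p$, the required enrichment stays bounded as the dimension
grows. For fixed $N\ge3$ and large $p$, the condition of~\cite{GQ} cannot be
improved, and the obstruction occurs on every mesh. For example, let $N=3$ and
$p=3$. On each face $F$, with barycentric coordinates
$\lambda_1,\lambda_2,\lambda_3$, prescribe the flux
\[
  |F|^{-1}(\lambda_1-\lambda_2)(\lambda_2-\lambda_3)(\lambda_3-\lambda_1)
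\]
in the normal direction given by the right-hand rule. This does not depend on
how the vertices of $F$ are numbered. On each tetrahedron it acts only on the
part of a test function that alternates in the four barycentric coordinates,
and that part vanishes below degree six. Hence the stiffness matrix is singular
for $r=p+2=5$.

The second question is whether the computed fields are accurate, and its answer
does not involve the dimension. \emph{For the Laplace equation, the field
variables and the trace are unique and quasioptimal if and only if $r\ge p+1$.}
After a local recovery of the flux, the entire error estimate of~\cite{GQ}
holds with $r=p+1$, whether or not the matrix is singular. For elasticity and
the Maxwell equations on tetrahedra, we show that $r=p+2$ is stable precisely
for $p\in\{0,1,2,4\}$, and that it gives quasioptimal fields for every $p$. The
elasticity estimate is uniform in the incompressible limit, and the Maxwell
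estimates require a sufficiently fine mesh. As in~\cite{GQ}, all constants may
depend on~$p$.

The closest earlier work is that of Bouma, Gopalakrishnan and Harb~\cite{BGH} on
the primal DPG method on triangles, continued on rectangles in~\cite{DGH}. They
obtained the parity condition visible in the row $N=2$, which goes back to
Raviart and Thomas~\cite{RT}. They also estimated the primal variable separately
from the flux by a nonconforming argument, and we borrow this idea. Lowest order
ultraweak methods with piecewise affine test functions were analyzed
in~\cite{CGHW,CH}. Face moments of degrees one and two serve as degrees of
freedom for the nonconforming tetrahedral elements of~\cite{CHZ}, and an
obstruction to facet degrees of freedom for $N\ge3$ and $r=p+1\ge2$ appears
in~\cite{BCS}. We know of no earlier determination of the threshold for general
$p$ in any dimension $N\ge3$.

Section~\ref{sec:approach} contains an error estimate that needs no Fortin
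operator. Section~\ref{sec:moments} derives~\eqref{eq:m} and~\eqref{eq:delta}
from a problem on a single simplex. Sections~\ref{sec:laplace},
\ref{sec:elas} and~\ref{sec:maxwell} treat the three equations. The main
results are Theorems~\ref{thm:laplace}, \ref{thm:elas} and~\ref{thm:maxwell}.

\section{An approach without Fortin operators}\label{sec:approach}

In this section we record what~\eqref{eq:dpg} delivers when only some of the
unknowns are controlled by the test space. Let $C_2$ be the norm of $b$, and
define
\[
  |\ww|_r=\|T^r\ww\|_V=\sup_{\vv\in V^r}\frac{b(\ww,\vv)}{\|\vv\|_V},
  \qquad
  \EE=\min_{\ww\in U_h}\|\uu-\ww\|_U .
\]
Suprema of quotients always exclude zero. The stiffness matrix
of~\eqref{eq:dpg} is the Gram matrix of $(T^r\cdot,T^r\cdot)_V$ on $U_h$. Its
null vectors are the $\ww\in U_h$ with $|\ww|_r=0$.

\begin{theorem}\label{thm:abstract}
Problem~\eqref{eq:dpg} always has a solution, and every solution satisfies
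$|\uu-\uu_h|_r\le C_2\EE$. Suppose that $\|\cdot\|_*\le\|\cdot\|_U$ is a
seminorm on $U$ with
\begin{equation}\label{eq:partial}
  \|\ww\|_*\le C_1|\ww|_r,\qquad\forall\ww\in U_h.
\end{equation}
Then the difference of any two solutions has zero seminorm, and
\[
  \|\uu-\uu_h\|_*\le(1+C_1C_2)\,\EE .
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:exact}, equation~\eqref{eq:dpg} says that $T^r\uu_h$ is the
orthogonal projection of $T^r\uu$ onto $T^r(U_h)$. So solutions exist and differ
by null vectors. Moreover, for every $\ww\in U_h$,
\[
  |\uu-\uu_h|_r^2+|\uu_h-\ww|_r^2=|\uu-\ww|_r^2\le C_2^2\|\uu-\ww\|_U^2 .
\]
Apply~\eqref{eq:partial} to $\uu_h-\ww$ and use the triangle inequality.
\end{proof}

Stability is~\eqref{eq:partial} with $\|\cdot\|_*=\|\cdot\|_U$. Since
$|\cdot|_r$ increases with the test space, \eqref{eq:partial} persists when $r$
is raised, and null vectors persist when $r$ is lowered.

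\begin{remark}[Singular matrices]
If $\varPi$ is a Fortin operator and $|\ww|_r=0$ for some $\ww\in U_h$, then
$b(\ww,\vv)=b(\ww,\varPi\vv)=0$ for all $\vv\in V$. For a well-posed problem
this forces $\ww=0$. A singular matrix therefore excludes every Fortin operator,
local or not. The linear system is still symmetric, positive semidefinite and
consistent, so that, for instance, the conjugate gradient method produces a
solution in exact arithmetic.
\end{remark}

\section{Moments on a simplex}\label{sec:moments}

Let $N\ge2$, and let $K\subset\RRR^N$ be a simplex with barycentric coordinates
$\lambda_0,\dots,\lambda_N$ and facets $F_i=\{\lambda_i=0\}$. We write $P_p(K)$
for the polynomials of degree at most $p$, with $P_{-1}=\{0\}$, and
$\mathring P_p(K)$ for those vanishing on $\partial K$. The space
$P_p(\partial K)$ consists of functions that are polynomials of degree at most
$p$ on each facet, without any continuity. Our goal is to decide when the spaces
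\begin{align*}
  Y_{p,r}&=\{(\rho,\mu)\in P_{p-1}(K)\times P_p(\partial K):\
     (\rho,v)_K+\ip{\mu,v}_{\partial K}=0\ \ \forall v\in P_r(K)\},\\
  Z_{p,r}&=\{\mu\in P_p(\partial K):\ (0,\mu)\in Y_{p,r}\}
\end{align*}
are trivial. The second one consists of the fluxes that the test space cannot
see. The first is trivial exactly when some operator from $H^1(K)$ into $P_r(K)$
preserves interior moments of degree $p-1$ and facet moments of degree $p$, as
the operator of~\cite[Lemma~3.2]{GQ} does.

\subsection{From measures to polynomials}

For $0\ne\gamma\in\NNN^{N+1}$, let $D_\gamma$ be the probability measure on the
subsimplex spanned by the vertices $i$ with $\gamma_i>0$ whose density is
proportional to $\prod_{\gamma_i>0}\lambda_i^{\gamma_i-1}$. To a homogeneous
polynomial $M(y)=\sum_{|\gamma|=k}c_\gamma y^\gamma$ of degree $k\ge1$ in
$y=(y_0,\dots,y_N)$ we attach the measure $D_M=\sum c_\gamma D_\gamma$. Let
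$\one=(1,\dots,1)$ and $(t)_j=t(t+1)\cdots(t+j-1)$.

\begin{lemma}\label{lem:dict}
The measure $D_M$ annihilates $P_r(K)$ if and only if all derivatives of $M$ of
order at most $r$ vanish at $\one$.
\end{lemma}

\begin{proof}
The formula for integrals of barycentric monomials gives
\[
  \int\lambda^\alpha\,dD_\gamma=\frac1{(k)_{|\alpha|}}\prod_i(\gamma_i)_{\alpha_i},
\]
also when some $\gamma_i$ vanish. For $|\alpha|\le r$, the products on the right
form a basis of the polynomials in $\gamma$ of degree at most $r$. The products
of falling factorials $(\partial^\alpha y^\gamma)|_{y=\one}$ form another basis.
Both conditions therefore say that $\sum c_\gamma\pi(\gamma)=0$ for every
polynomial $\pi$ of degree at most~$r$.
\end{proof}

Take $k=p+N$. The $D_\gamma$ with all $\gamma_i>0$ have as densities a basis of
$P_{p-1}(K)$. Those for which $\gamma_i$ is the only zero entry give a basis of
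$P_p(F_i)$. Hence the pairs $(\rho,\mu)$ correspond bijectively to the
homogeneous polynomials $M$ of degree $p+N$ in which \emph{every monomial omits
at most one variable}. We have $\rho=0$ if and only if every monomial omits
exactly one variable.

\subsection{A bound on the order of vanishing}

The number $\binom d2$ in~\eqref{eq:m} comes from the next lemma, in which any
$N\ge0$ is allowed.

\begin{lemma}\label{lem:lattice}
Let $p\ge0$ and $d\ge1$ be integers. Let $q,c_0,\dots,c_N$ be real functions on
$\NNN^{N+1}$ such that
\begin{enumerate}
\item[(a)] $q(\alpha)=0$ if $|\alpha|\ge p$;
\item[(b)] $c_i(\alpha)$ does not depend on $\alpha_i$, and vanishes if
  $|\alpha|-\alpha_i>p$;
\item[(c)] $q(\alpha)+\sum_ic_i(\alpha)=0$ if $|\alpha|<p+d$.
\end{enumerate}
If some $c_i$ is not identically zero, then $d\le N$ and $\binom d2\le p$.
\end{lemma}

\begin{proof}
We use induction on $d$. Choose $i$ and $\alpha$ with $c_i(\alpha)\ne0$. By~(b),
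we may change $\alpha_i$ so that $|\alpha|=p+d-1$. Then $q(\alpha)=0$, so
by~(c) there is a $j\ne i$ with $c_j(\alpha)\ne0$. Thus $N\ge1$, which settles
the case $d=1$. Condition~(b) for $c_j$ also gives
$\alpha_j\ge|\alpha|-p=d-1$.

Let $d\ge2$, and keep this $j$. Let $s$ be the largest value of $\beta_j$ among
all $\beta$ such that $c_k(\beta)\ne0$ for some $k\ne j$. By~(b) and the
preceding paragraph,
\[
  d-1\le s\le p.
\]
For a function $f$ on $\NNN^{N+1}$, define a function of the remaining $N$
indices by
\[
  f'=f|_{\alpha_j=s}-f|_{\alpha_j=s+1}.
\]
Then $c_j'=0$. For $k\ne j$ we have $c_k'=c_k|_{\alpha_j=s}$, and one of these
functions is nonzero. The functions $q'$ and $c_k'$, $k\ne j$, satisfy~(a)
and~(b) with $p-s$ in place of $p$. Their sum vanishes at $\alpha'$ whenever
$|\alpha'|+s+1<p+d$, which is~(c) for the pair $(p-s,d-1)$. By induction,
$d-1\le N-1$ and $p\ge s+\binom{d-1}2\ge\binom d2$.
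\end{proof}

\subsection{Alternating fluxes}

For $r=p+N-1$ we can describe both spaces completely. Let $F$ be an
$(N-1)$-simplex, and let $b_F$ be the product of its $N$ barycentric
coordinates. Let $A_p$ be the space of those $a\in P_p(F)$ that change sign when
two barycentric coordinates are exchanged and that are orthogonal to
$b_FP_{p-1}(F)$. For an alternating $a\in P_p(F)$, define
$\mu_a\in P_p(\partial K)$ by
\begin{equation}\label{eq:mua}
  \mu_a|_{F_i}=\frac{(-1)^i}{|F_i|}\,
  a(\lambda_0,\dots,\lambda_{i-1},\lambda_{i+1},\dots,\lambda_N).
\end{equation}

\begin{lemma}\label{lem:border}
The pairs in $Y_{p,p+N-1}$ correspond to the homogeneous polynomials $M$ of
degree $p+N$ such that
\begin{equation}\label{eq:border}
  M(y+t\one)=M(y)\ \text{ for all }t,\qquad
  M(y)=0\ \text{ if }y_i=y_j\text{ for some }i\ne j.
\end{equation}
Moreover, $Z_{p,p+N-1}=\{\mu_a:a\in A_p\}$, and $\dim A_p$ is the number of
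partitions of $p-\binom N2$ into parts from $\{2,\dots,N\}$. In particular,
$A_p\ne\{0\}$ if and only if $p\ge\binom N2$ and $(N,p)$ is not exceptional.
\end{lemma}

\begin{proof}
All derivatives of $M$ of order less than $p+N$ vanish at $\one$ exactly when
$M(\one+x)=M(x)$ for all $x$. By homogeneity, this is the first condition
in~\eqref{eq:border}. No monomial omits both $y_i$ and $y_j$ exactly when $M$
vanishes for $y_i=y_j=0$. Given translation invariance, this is the second
condition.

Suppose in addition that $\rho=0$. Then $M=\sum_iM|_{y_i=0}$. Setting
$y_0=y_1=s$ in this identity and using~\eqref{eq:border}, we find
\[
  0=M(0,s,y_2,\dots,y_N)+M(s,0,y_2,\dots,y_N).
\]
By translation invariance, $M$ changes sign when $y_0$ and $y_1$ are exchanged.
The same holds for any two variables. So the functional
$\ip{\mu,\cdot}_{\partial K}$ alternates under the affine maps that permute the
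vertices of $K$. The members of $P_p(\partial K)$ with this property are exactly
the $\mu_a$ with $a$ alternating: they are determined by their values on $F_0$,
and~\eqref{eq:mua} changes sign under each exchange of consecutive vertices.

Now test $\mu_a$ with the basis $\lambda^\alpha$, $|\alpha|=p+N-1$, of
$P_{p+N-1}(K)$. If $\alpha$ has no zero entry, then $\lambda^\alpha$ vanishes on
$\partial K$. If it has two zero entries, then $\lambda^\alpha$ is invariant
under a transposition and is again annihilated. The monomials for which
$\alpha_i$ is the only zero entry vanish on the facets other than $F_i$, and on
$F_i$ they span $b_{F_i}P_{p-1}(F_i)$. Hence $\mu_a\in Z_{p,p+N-1}$ if and only
if $a\in A_p$.

Finally, write polynomials on $F$ in homogeneous barycentric form. An
alternating polynomial of degree $p$ is the Vandermonde determinant times a
symmetric polynomial of degree $e=p-\binom N2$. The dimension of the space of
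such polynomials is the number of partitions of $e$ into parts from
$\{1,\dots,N\}$. Since $b_F$ is symmetric, $A_p$ is the orthogonal complement in
this space, for the weight $b_F$, of the alternating members of $P_{p-1}(F)$.
Subtracting dimensions removes the partitions that have a part equal to one.
\end{proof}

\begin{theorem}\label{thm:moments}
Let $N\ge2$ and $p,r\ge0$. Then
\[
  Y_{p,r}=\{0\}\iff r\ge p+m(N,p),\qquad
  Z_{p,r}=\{0\}\iff r\ge p+\delta(N,p).
\]
\end{theorem}

\begin{proof}
Both spaces decrease as $r$ increases. Write $m=m(N,p)$, and let $M$ correspond
to a pair in $Y_{p,p+m}$. Grouping monomials by the variable they omit, we have
\[
  \frac{M(\one-x)}{\prod_i(1-x_i)}=Q(x)+\sum_{i=0}^N\frac{C_i(x)}{1-x_i},
\]
where $Q$ is a polynomial of degree less than $p$, and $C_i$ is a polynomial of
degree at most $p$ that does not depend on $x_i$. Let $q(\alpha)$ and
$c_i(\alpha)$ be the coefficients of $x^\alpha$ in the Taylor series of $Q$ and
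$C_i/(1-x_i)$. They satisfy~(a) and~(b) of Lemma~\ref{lem:lattice}. By
Lemma~\ref{lem:dict}, they satisfy~(c) with $d=m+1$. By the maximality of $m$,
all $c_i$ vanish. Then $q=0$ by~(a) and~(c). Thus $Y_{p,p+m}=\{0\}$.

For the converse, let $1\le d\le N-1$ and $e=p-\binom d2\ge0$. With the exponents
$(k_0,\dots,k_d)=(0,1,\dots,d-1,d+e)$, put
\[
  M(y)=y_{d+1}\cdots y_N\,\det\big[(y_i-y_N)^{k_j}\big]_{i,j=0}^d .
\]
The determinant is a nonzero homogeneous polynomial of degree $p+d$ in the
differences $y_i-y_N$. So $M$ has degree $p+N$, and its derivatives of order less
than $p+d$ vanish at $\one$. Every monomial of $M$ contains
$y_{d+1},\dots,y_N$. It omits one of $y_0,\dots,y_d$, because $k_0=0$. It cannot
omit two of them, because $M$ alternates in these variables. Hence
\begin{equation}\label{eq:Znonzero}
  Z_{p,p+d-1}\ne\{0\}.
\end{equation}

If $m<N$, then $\delta=m$, and~\eqref{eq:Znonzero} with $d=m$ completes the
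proof. Let $m=N$. The polynomial
$(y_0-y_1)^{p-\binom N2}\prod_{i<j}(y_i-y_j)$ satisfies~\eqref{eq:border}, so
$Y_{p,p+N-1}\ne\{0\}$. We have $Z_{p,p+N-2}\ne\{0\}$ by~\eqref{eq:Znonzero}, and
$Z_{p,p+N-1}=\{0\}$ exactly in the exceptional cases by Lemma~\ref{lem:border}.
\end{proof}

\section{First application: the Laplace equation}\label{sec:laplace}

From now on $\om\subset\RRR^N$ is a bounded connected Lipschitz polyhedron, and
$\oh$ is a conforming simplicial mesh of $\om$ with element diameters
$h_K\le h$. The letter $C$ denotes constants that depend only on $\om$, $p$ and
the shape regularity of $\oh$. Derivatives are taken element by element.
Unmarked norms and inner products are those of $L^2(\om)$, and
$\ip{\cdot,\cdot}_{\partial\oh}$ is the sum of the pairings over all
$\partial K$.

\subsection{Spaces and forms}

We use the ultraweak formulation of~\cite{DG} for $\sigma+\nabla u=0$,
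$\dive\sigma=f$ in $\om$, with $u=0$ on $\partial\om$ and $f\in L^2(\om)$. Let
\begin{align*}
  U&=L^2(\om)^N\times L^2(\om)\times H_0^{1/2}(\partial\oh)\times
     H^{-1/2}(\partial\oh),\\
  V&=H(\dive,\oh)\times H^1(\oh),
\end{align*}
with product norms. The factors of $V$ are the broken Sobolev spaces. The last
two factors of $U$ consist of the traces of $H_0^1(\om)$ and the normal traces
of $H(\dive,\om)$ on the element boundaries, with the minimal extension norms.
For $\uu=(\sigma,u,\hat u,\sn)$ and $\vv=(\tau,v)$, set $l(\vv)=(f,v)$ and
\[
  b(\uu,\vv)=(\sigma,\tau)-(u,\dive\tau)+\ip{\hat u,\tau\cdot n}_{\partial\oh}
   -(\sigma,\nabla v)+\ip{\sn,v}_{\partial\oh}.
\]
This problem is well-posed, and $C_2$ is bounded independently of the
mesh~\cite{DG,GQ}. For a flux $\mu$ on $\partial K$, write
\[
  \|\mu\|_{K,s}=\sup_{v\in P_s(K)}\frac{\ip{\mu,v}_{\partial K}}{\|v\|_{H^1(K)}},
\]
and let $\|\mu\|_{K,\infty}$ be the same supremum over $H^1(K)$. We shall use the
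identity~\cite{CDG}
\begin{equation}\label{eq:dual}
  \|\sn\|_{H^{-1/2}(\partial\oh)}^2=\sum_{K\in\oh}\|\sn\|_{K,\infty}^2 .
\end{equation}

\subsection{Discrete spaces}

Let $P_p(\oh)$ be the discontinuous piecewise polynomials of degree at most $p$,
and put $W_h=P_{p+1}(\oh)\cap H^1(\om)$ and $\mathring W_h=W_h\cap H^1_0(\om)$.
The discrete spaces are those of~\cite{GQ}. The space $U_h$ consists of all
$(\sigma,u,\hat u,\sn)\in U$ such that $\sigma\in P_p(\oh)^N$, $u\in P_p(\oh)$,
$\hat u$ is the trace of a function in $\mathring W_h$, and
$\sn|_{\partial K}\in P_p(\partial K)$ for all $K$. Thus a discrete flux is an
arbitrary polynomial of degree at most $p$ on each facet, taken with opposite
signs from the two sides. The test space is
\[
  V^r=P_r(\oh)^N\times P_r(\oh).
\]

\subsection{Control of the field variables}

The idea is to extract from a trial function a conforming test function, on
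which the flux does not act. The local fact that we need is implicit in the
commuting property of the operator in~\cite[Lemma~3.3]{GQ}.

\begin{lemma}\label{lem:grad}
For each $g\in P_p(K)^N$ there is a $\phi\in\mathring P_{p+1}(K)$ with
\[
  \|g-\nabla\phi\|_K\le C\sup\Big\{\frac{(g,\tau)_K}{\|\tau\|_K}:\
  \tau\in P_{p+1}(K)^N,\ \dive\tau=0\Big\}.
\]
\end{lemma}

\begin{proof}
Suppose first that the supremum is zero. The divergence-free members of the
Raviart--Thomas space $P_{p+1}(K)^N+xP_{p+1}(K)$ lie in $P_{p+1}(K)^N$. So there
is a $\phi\in P_{p+1}(K)$ with $(g,\tau)_K=-(\phi,\dive\tau)_K$ on that space,
that is,
\[
  (g-\nabla\phi,\tau)_K+\ip{\phi,\tau\cdot n}_{\partial K}=0 .
\]
The moments of $\tau$ against $P_p(K)^N$ and of $\tau\cdot n$ against
$P_{p+1}(\partial K)$ can be prescribed independently~\cite{Ned}. Hence
$g=\nabla\phi$ and $\phi|_{\partial K}=0$. The supremum is therefore a norm on
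$P_p(K)^N/\nabla\mathring P_{p+1}(K)$. Equivalence of norms on a reference
simplex and the Piola maps give the estimate.
\end{proof}

\begin{lemma}\label{lem:field}
If $r\ge p+1$, then every $\ww=(\sigma,u,\hat u,\sn)\in U_h$ satisfies
\[
  \|\sigma\|+\|u\|+\|\hat u\|_{H_0^{1/2}(\partial\oh)}
  +\Big(\sum_K\|\sn\|_{K,r}^2\Big)^{1/2}\le C|\ww|_r .
\]
\end{lemma}

\begin{proof}
Put $R=|\ww|_r$. For any $w\in\mathring W_h$ with trace $\hat u$, integration by
parts gives
\begin{equation}\label{eq:btau}
  b(\ww,(\tau,0))=(\sigma+\nabla w,\tau)+(w-u,\dive\tau).
\end{equation}
By Lemma~\ref{lem:grad}, we can change $w$ by a member of $\mathring P_{p+1}(K)$
on each element so that $\|\sigma+\nabla w\|\le CR$. Since $w\in H_0^1(\om)$, we
have $\ip{\sn,w}_{\partial\oh}=0$. Since $(0,w)\in V^r$, it follows that
\[
  \|\nabla w\|^2=(\sigma+\nabla w,\nabla w)+b(\ww,(0,w))\le CR\|w\|_{H^1(\om)} .
\]
By the Friedrichs inequality, $\|w\|_{H^1(\om)}\le CR$. This bounds $\hat u$ and
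$\sigma$. Next, integrating $u$ in one coordinate direction on each element, we
find $\tau\in P_{p+1}(\oh)^N$ with $\dive\tau=u$ and $\|\tau\|\le C\|u\|$.
Then~\eqref{eq:btau} gives $\|u\|^2\le CR\|u\|$. The last term is bounded using
$\ip{\sn,v}_{\partial\oh}=b(\ww,(0,v))+(\sigma,\nabla v)$.
\end{proof}

\subsection{The flux}

We need two estimates for $\mu\in P_p(\partial K)$. Splitting off the mean value
of the test function and using the trace and Poincar\'e inequalities, we obtain
\begin{equation}\label{eq:flux1}
  \|\mu\|_{K,\infty}\le Ch_K^{1/2}\|\mu\|_{\partial K}+\|\mu\|_{K,0}.
\end{equation}
Theorem~\ref{thm:moments}, equivalence of norms on a reference simplex and
scaling give
\begin{equation}\label{eq:flux2}
  h_K^{1/2}\|\mu\|_{\partial K}
  \le C\sup_{v\in P_r(K)}
  \frac{\ip{\mu,v}_{\partial K}}{h_K^{-1}\|v\|_K+\|\nabla v\|_K}
  \le C\|\mu\|_{K,r}\qquad\text{if }r\ge p+\delta(N,p).
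\end{equation}

Below this threshold, the invisible fluxes on the elements can be joined into a
global one. Call a mesh \emph{colorable} if its vertices can be labeled by
$0,\dots,N$ so that each element carries every label. The barycentric
subdivision of any mesh is colorable, so every $\om$ has arbitrarily fine,
uniformly shape regular colorable meshes.

\begin{lemma}\label{lem:glue}
On every mesh, the discrete fluxes that annihilate $P_{p+N-1}(\oh)$ form a space
isomorphic to $A_p$. If $r<p+\delta(N,p)$, then a nonzero discrete flux
annihilating $P_r(\oh)$ exists on every colorable mesh. If also
$p\ge\binom N2$, then one exists on every mesh.
\end{lemma}

\begin{proof}
Let $a\in A_p$. Number the vertices of a facet $F$ as $z_1,\dots,z_N$. Let $n_F$
be the unit normal for which $(n_F,z_2-z_1,\dots,z_N-z_1)$ is positively
oriented. The vector field
\[
  |F|^{-1}a(\lambda_{z_1},\dots,\lambda_{z_N})\,n_F
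\]
does not depend on the numbering, since a transposition changes the sign of both
$a$ and $n_F$. Its outward normal components therefore define a discrete flux.
If the vertices of an element $K$ are numbered with positive orientation, the
outward normal on $F_i$ is $(-1)^in_{F_i}$ for the induced numbering. So the
flux equals $\mu_a\in Z_{p,p+N-1}$ on every $\partial K$.

Conversely, by Lemma~\ref{lem:border}, a flux annihilating $P_{p+N-1}(\oh)$
equals $\mu_{a_K}$ on $\partial K$ for some $a_K\in A_p$. Elements sharing a facet
have the same $a_K$, so $a_K$ is independent of $K$. This proves the first
assertion.

Suppose that $p\ge\binom N2$ and $r<p+\delta(N,p)$. If $(N,p)$ is not
exceptional, then $A_p\ne\{0\}$ and $r\le p+N-1$. If it is exceptional, then
$A_{p-1}\ne\{0\}$ and $r\le(p-1)+N-1$. In both cases the first assertion provides
the required flux.

Finally, let the mesh be colorable, and number the vertices of each element by
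their labels. By Theorem~\ref{thm:moments}, there are polynomials
$a_0,\dots,a_N$ such that $\mu|_{F_i}=|F_i|^{-1}a_i(\lambda)$ defines a nonzero
member of $Z_{p,r}$ on one simplex, and hence on every simplex. Multiply $\mu$ on
$\partial K$ by the sign of the orientation of $K$. Neighboring elements have
opposite orientations, so the result is a discrete flux.
\end{proof}

Although $\snh$ may fail to be unique, a good flux can be computed from any
solution. We use a function from~\cite{BCS}. Let $J$ be the Jacobi polynomial of
degree $p+1$ that is orthogonal to all lower degrees on $(0,1)$ for the weight
$(1-t)^{N-2}$, normalized by $J(0)=1$. For $F=F_i$, put $g_F=J(\lambda_i)$. On
any other facet, the integral of a polynomial of degree $p$ over the slice
$\lambda_i=t$ is $(1-t)^{N-2}$ times a polynomial of degree at most $p$ in $t$.
Hence
\begin{equation}\label{eq:gF}
  g_F\in P_{p+1}(K),\qquad
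  \ip{\mu,g_F}_{\partial K}=\ip{\mu,1}_F\quad\forall\mu\in P_p(\partial K).
\end{equation}

For each facet $F$, choose an adjacent element $K_F$, and let $i$ be the index of
the opposite vertex. Let $B_F$ consist of those linear combinations of the
monomials $\lambda^\gamma$ on $K_F$, with $|\gamma|=p+N$ and with $\gamma_i$ as
the only zero entry, that have mean zero on $F$. These functions vanish on the
other facets of $K_F$. Given a solution
$\uu_h=(\sigma_h,u_h,\hat u_h,\snh)$ of~\eqref{eq:dpg}, define the
\emph{recovered flux} $\snh^*|_F\in P_p(F)$, as seen from $K_F$, by
\begin{equation}\label{eq:recover}
  \ip{\snh^*,1}_F=\ip{\snh,1}_F,\qquad
  \ip{\snh^*,v}_F=(f,v)_{K_F}+(\sigma_h,\nabla v)_{K_F}\quad\forall v\in B_F .
\end{equation}
This is a square system, since $B_F$ restricts bijectively to the members of
$b_FP_p(F)$ with mean zero. It is nonsingular: if $\mu\in P_p(F)$ annihilates
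$B_F$, then testing with $b_F(\mu-c)$, for the constant $c$ that gives mean zero,
shows that $\mu=c$.

\subsection{The two thresholds}

We can now prove the main result.

\begin{theorem}\label{thm:laplace}
Let $N\ge2$ and $p\ge0$.
\begin{enumerate}
\item[(i)] If $r\ge p+1$, then $\sigma_h$, $u_h$, $\hat u_h$ and $\snh^*$ are the
same for all solutions of~\eqref{eq:dpg}, and
\begin{equation}\label{eq:main}
  \|\sigma-\sigma_h\|+\|u-u_h\|
  +\|\hat u-\hat u_h\|_{H_0^{1/2}(\partial\oh)}
  +\|\sn-\snh^*\|_{H^{-1/2}(\partial\oh)}\le C\EE .
\end{equation}
If $r\le p$, then $u_h$ is not unique on any mesh.
\item[(ii)] If $r\ge p+\delta(N,p)$, then the method is stable. Its solution is
unique, and $\|\uu-\uu_h\|_U\le C\EE$.
\item[(iii)] If $r<p+\delta(N,p)$, then the stiffness matrix is singular on every
colorable mesh, and on every mesh if $p\ge\binom N2$. For $r=p+N-1$, its nullity
equals $\dim A_p$ on every mesh.
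\end{enumerate}
\end{theorem}

\begin{proof}
Part~(ii) follows from Lemma~\ref{lem:field}, \eqref{eq:dual}, \eqref{eq:flux1},
\eqref{eq:flux2} and Theorem~\ref{thm:abstract}. For~(iii), note that
$(0,0,0,\sn)$ is a null vector exactly when $\sn$ annihilates $P_r(\oh)$. By
Lemma~\ref{lem:field}, there are no other null vectors if $r\ge p+1$. So~(iii)
follows from Lemma~\ref{lem:glue}.

We turn to~(i). If $r\le p$, then $(0,u,0,0)$ is a null vector for each
$u\in P_p(\oh)$ orthogonal to $P_{p-1}(\oh)$. Let $r\ge p+1$. The claims on
$\sigma_h$, $u_h$ and $\hat u_h$ follow from Lemma~\ref{lem:field} and
Theorem~\ref{thm:abstract}. By~\eqref{eq:gF}, the flux of a null vector has mean
zero on every facet, so $\snh^*$ is unique too.

It remains to bound the error in $\snh^*$. Let $\hat\eta$ be the flux of the best
approximation to $\uu$ from $U_h$. Put $\mu=\snh^*-\hat\eta$ and
\[
  e_K=\|\sigma-\sigma_h\|_K+\|\sn-\hat\eta\|_{K,\infty}
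      +\|\snh-\hat\eta\|_{K,r}.
\]
From $|\uu-\uu_h|_r\le C_2\EE$, from~\eqref{eq:dual} and from
\[
  \ip{\sn-\snh,v}_{\partial\oh}=b(\uu-\uu_h,(0,v))+(\sigma-\sigma_h,\nabla v),
\]
we get $\sum_Ke_K^2\le C\EE^2$. Let $K=K_F$. By~\eqref{eq:gF},
\eqref{eq:recover} and~\eqref{eq:exact},
\begin{align*}
  \ip{\mu,1}_F&=\ip{\snh-\hat\eta,g_F}_{\partial K},\\
  \ip{\mu,v}_F&=\ip{\sn-\hat\eta,v}_{\partial K}-(\sigma-\sigma_h,\nabla v)_K,
  \qquad\forall v\in B_F .
\end{align*}
Scaling gives $\|v\|_{H^1(K)}\le Ch_K^{-1/2}\|v\|_F$ for $v\in B_F$ and for
$v=g_F$. Since~\eqref{eq:recover} is nonsingular, it follows that
$h_K^{1/2}\|\mu\|_F\le Ce_{K_F}$. On every element $K$, the recovery preserves the
total flux, so $\|\mu\|_{K,0}=\|\snh-\hat\eta\|_{K,0}\le e_K$.
Now~\eqref{eq:flux1} and~\eqref{eq:dual} give
$\|\mu\|_{H^{-1/2}(\partial\oh)}\le C\EE$, and~\eqref{eq:main} follows.
\end{proof}

\begin{remark}[The vector test space]
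The proofs of~\eqref{eq:main} and~(ii) use only $\tau\in P_{p+1}(\oh)^N$, and the
null vectors in~(iii) do not involve $\tau$. These statements therefore hold for
any discrete vector test space containing $P_{p+1}(\oh)^N$. This includes the
Raviart--Thomas test space used with $\Delta p=1$.
\end{remark}

\begin{remark}[Fixing boundary fluxes does not restore stability]
Let $A_p\ne\{0\}$ and $r=p+N-1$, and consider quasiuniform meshes with $h\to0$.
Let $\sn$ be a nonzero flux from Lemma~\ref{lem:glue}. Fix
$0\ne\chi\in C_0^\infty(\om)$, and set $\hat\eta|_F=\chi(x_F)\sn|_F$, where $x_F$
and $x_K$ denote barycenters. The facet means of $\sn$ vanish. So for
$v\in P_r(K)$ with mean value $\bar v$,
\[
  \ip{\hat\eta,v}_{\partial K}
  =\sum_{F\subset\partial K}\big(\chi(x_F)-\chi(x_K)\big)\ip{\sn,v-\bar v}_F
  \le C_\chi h^{3/2}\|\sn\|_{\partial K}\|\nabla v\|_K .
\]
On the other hand,
$h^{1/2}\|\hat\eta\|_{\partial K}\le C\|\hat\eta\|_{K,\infty}$
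by~\eqref{eq:flux2}, and the norms $\|\sn\|_F$ are comparable on all facets. Hence
the discrete inf-sup constant is $O(h)$ even among fluxes that vanish near
$\partial\om$.
\end{remark}

\section{Second application: linear elasticity}\label{sec:elas}

In two dimensions, the choice $r=p+2$ is covered by~\cite[Theorem~4.2]{GQ}. We
therefore take $N=3$. The additional difficulty is to control the pressure in the
incompressible limit, although the tractions are not controlled.

\subsection{Spaces and forms}

Let $\mathbb M$, $\mathbb S$ and $\mathbb K$ be the general, symmetric and
skew-symmetric $3\times3$ matrices. We consider a homogeneous isotropic material
with compliance
\[
  \mathcal A\sigma=\kappa_0\dev\sigma+\kappa(\tr\sigma)I,\qquad
  0<\kappa\le\kappa_0,
\]
where $\dev\sigma=\sigma-\frac13(\tr\sigma)I$. The incompressible limit is
$\kappa\to0$. In this section $C$ may depend on $\kappa_0$, but not on $\kappa$.
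The formulation of~\cite{BDGQ} studied in~\cite[Section~4]{GQ} has
\begin{align*}
  U&=L^2(\om;\mathbb M)\times L^2(\om)^3\times H_0^{1/2}(\partial\oh)^3
     \times H^{-1/2}(\partial\oh)^3\times\RRR,\\
  V&=H(\dive,\oh;\mathbb S)\times H^1(\oh)^3\times L^2(\om;\mathbb K)\times\RRR .
\end{align*}
For $\uu=(\sigma,u,\hat u,\sn,\alpha)$ and $\vv=(\tau,v,q,\beta)$, its forms are
$l(\vv)=(f,v)$ and
\begin{align*}
  b(\uu,\vv)={}&(\mathcal A\sigma,\tau)+(u,\dive\tau)
   -\ip{\hat u,\tau n}_{\partial\oh}+\tfrac13(\alpha I,\tau)\\
  &+(\sigma,\nabla v)-\ip{\sn,v}_{\partial\oh}+(\sigma,q)
   +\tfrac13(\sigma,\beta I).
\end{align*}
The problem is uniquely solvable~\cite{BDGQ}, and $C_2\le C$. The trial space is
that of Section~\ref{sec:laplace} in each component, with $\alpha\in\RRR$. In
$V^r$, the functions $\tau$ and $v$ have degree at most $r$ on each element, $q$
has degree at most $p$, and $\beta\in\RRR$.

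\subsection{Two local estimates}

Let $\veps(\cdot)$ be the symmetric gradient. The first estimate uses the bubbles
of Hu and Zhang~\cite{HZ}.

\begin{lemma}\label{lem:sym}
For each $g\in P_p(K;\mathbb S)$ there is a $\phi\in\mathring P_{p+1}(K)^3$ with
\[
  \|g-\veps(\phi)\|_K\le C\sup\Big\{\frac{(g,\tau)_K}{\|\tau\|_K}:\
  \tau\in P_{p+2}(K;\mathbb S),\ \dive\tau=0\Big\}.
\]
\end{lemma}

\begin{proof}
If the supremum vanishes, then, as in Lemma~\ref{lem:grad}, some
$\phi\in P_{p+1}(K)^3$ satisfies
\[
  (g',\tau)_K+\ip{\phi,\tau n}_{\partial K}=0
  \quad\forall\tau\in P_{p+2}(K;\mathbb S),\qquad\text{where }g'=g-\veps(\phi).
\]
Let $t$ be the edge vector joining the vertices $i$ and $j$. The field
$\tau=\lambda_i\lambda_j(t^Tg't)\,tt^T$ has $\tau n=0$ on $\partial K$, so
$t^Tg't=0$. The six matrices $tt^T$ span $\mathbb S$, and hence $g'=0$. For
$\tau=\lambda_j(\phi\cdot t)\,tt^T$, the trace $\tau n$ vanishes outside $F_i$,
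and we get $\phi\cdot t=0$ on $F_i$. As $j\ne i$ is arbitrary, $\phi=0$ on $F_i$.

The estimate follows from equivalence of norms on a reference element. If $G$ is
the derivative of the affine map onto $K$, we transform by
$\tau=G\hat\tau G^T$, $g=G^{-T}\hat gG^{-1}$ and $\phi=G^{-T}\hat\phi$.
\end{proof}

The second estimate controls the pressure by test functions that no discrete
traction can see. For low degrees, such nonconforming bubbles are a familiar
device in Stokes elements~\cite{CHZ,ST,XZ}. Let $X(K)$ be the space of functions
in $P_{p+2}(K)$ whose traces are orthogonal to $P_p(\partial K)$.

\begin{lemma}\label{lem:pressure}
If $\pi\in P_p(K)$ has mean value $\pi_0$, then
\[
  \|\pi-\pi_0\|_K\le C\sup_{v\in X(K)^3}\frac{(\pi,\dive v)_K}{\|v\|_{H^1(K)}}.
\]
\end{lemma}

\begin{proof}
The Piola map preserves $X(K)^3$. So it suffices to show that $\pi$ is constant
when the supremum vanishes. In that case, integration by parts shows that each
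directional derivative $\rho$ of $\pi$ is orthogonal to $X(K)$. Hence
$(\rho,\mu)\in Y_{p,p+2}$ for some $\mu$. If $p\le2$, then $\rho=0$ by
Theorem~\ref{thm:moments}. So let $n=p-1\ge2$. We proceed in three steps.

\emph{Step 1: conditions on $\rho$.} Write
$\rho=\sum_{|\nu|=n}\rho_\nu\lambda^\nu$, and put
$\tilde\rho(y)=\sum\rho_\nu(\nu+\one)!\,y^\nu$. The polynomial $M$ of the pair
$(\rho,\mu)$ satisfies~\eqref{eq:border}, and
$\partial_0\partial_1\partial_2\partial_3M=c\tilde\rho$ with a constant $c>0$.
Translation invariance gives $\sum_i\partial_i\tilde\rho=0$. Comparing
coefficients, we see that this is equivalent to
\begin{equation}\label{eq:L}
  L\rho=0,\qquad L=\sum_{i=0}^3(\lambda_i\partial_i^2+2\partial_i),
\end{equation}
where the $\lambda_i$ are treated as independent variables.

Next, the integral of $c\tilde\rho(y_0,y_1,y_2,1)$ over $[-t,t]^3$ is a signed sum
of values of $\partial_3M$ at the corners. At each corner two of $y_0,y_1,y_2$
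agree, so the integral vanishes by~\eqref{eq:border}. Its coefficients of $t^3$
and $t^5$ therefore vanish. The same argument applies with any index $i$ in
place of $3$. With $e_i$ the unit multi-indices, we obtain
\begin{equation}\label{eq:vertex}
  \rho_{ne_i}=0,\qquad\sum_{k\ne i}\rho_{(n-2)e_i+2e_k}=0,\qquad i=0,\dots,3 .
\end{equation}

\emph{Step 2: reduction to seven parameters.} Write $\pi$ in homogeneous form of
degree $p$. The derivatives along the edges are
$\partial_{ij}=\partial_i-\partial_j$. Since
$\partial_iL=L\partial_i+\partial_i^2$, equation~\eqref{eq:L} gives
$\partial_{ij}L\pi=\partial_{ij}(\partial_i+\partial_j)\pi$. Computing
$\partial_{ij}\partial_{jk}L\pi$ in two ways, we get
$\partial_{ij}\partial_{jk}\partial_{ik}\pi=0$. Take $k=0$, and use the affine
coordinates $x_i=\lambda_i$, $i=1,2,3$, on $K$. Then
\[
  \partial_{x_i}^2\partial_{x_j}\pi=\partial_{x_i}\partial_{x_j}^2\pi .
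\]
So a derivative of $\pi$ of order $p$ depends only on which of the variables
$x_i$ occur in it. For $\lambda_S=\sum_{i\in S}\lambda_i$ with
$S\subset\{1,2,3\}$, such a derivative of $\lambda_S^p$ is $p!$ if all variables
that occur belong to $S$, and is zero otherwise. By triangularity, $\pi$ is a
combination of the seven powers $\lambda_S^p$, modulo $P_{p-1}(K)$.

For a nonempty proper subset $S$ of $\{0,1,2,3\}$ with $s$ elements and
complement $S'$, put
\[
  \rho^S=\sum_{k=0}^n(-1)^k\binom nk
  \frac{\lambda_S^{n-k}}{(2s)_{n-k}}\,\frac{\lambda_{S'}^k}{(8-2s)_k}.
\]
The terms of $L$ with $i\in S$ send $\lambda_S^k/(2s)_k$ to
$k\lambda_S^{k-1}/(2s)_{k-1}$, and similarly for $S'$. Thus $L\rho^S=0$. Also
$\rho^{S'}=(-1)^n\rho^S$, and on $K$ the function $\rho^S$ is a polynomial of
exact degree $n$ in $\lambda_S$. We may therefore choose constants $c_S$ so that
each component $\rho$ of
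\[
  \nabla\pi-\sum_{\emptyset\ne S\subset\{1,2,3\}}c_S\,\rho^S\,\nabla\lambda_S
\]
lies in $P_{n-1}(K)$, while its homogeneous form of degree $n$
satisfies~\eqref{eq:L}. Then $\tilde\rho$ is translation invariant, so its
derivatives of order less than $n$ vanish at $\one$. By Lemma~\ref{lem:dict},
applied to $(y_0y_1y_2y_3)^2\tilde\rho$, the function
$\lambda_0\lambda_1\lambda_2\lambda_3\,\rho$ is orthogonal to $P_{n-1}(K)$. Hence
$\rho=0$. Put $\epsilon=(-1)^{n+1}$ and $c_{S'}=\epsilon c_S$. We have shown that,
whenever $\{i,j,k,l\}=\{0,1,2,3\}$,
\[
  \partial_{ij}\pi=c_{\{i\}}\rho^{\{i\}}+c_{\{i,k\}}\rho^{\{i,k\}}
  +c_{\{i,l\}}\rho^{\{i,l\}}+\epsilon c_{\{j\}}\rho^{\{i,k,l\}} .
\]

\emph{Step 3: the parameters vanish.} For $\rho=\rho^S$ and $i\in S$, the two
expressions in~\eqref{eq:vertex} equal $\eta_s$ and $\binom n2\theta_s\eta_s$,
where
\[
  \eta_s=\frac1{(2s)_n},\qquad
  \theta_s=s-1+\frac{(n+2s-2)(n+2s-1)}{18-4s}.
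\]
Applying~\eqref{eq:vertex} to $\partial_{ij}\pi$, we find
\begin{align*}
  \eta_1c_{\{i\}}+\eta_2(c_{\{i,k\}}+c_{\{i,l\}})+\epsilon\eta_3c_{\{j\}}&=0,\\
  \theta_1\eta_1c_{\{i\}}+\theta_2\eta_2(c_{\{i,k\}}+c_{\{i,l\}})
  +\epsilon\theta_3\eta_3c_{\{j\}}&=0 .
\end{align*}
Hence $(\theta_2-\theta_1)\eta_1c_{\{i\}}
=\epsilon(\theta_3-\theta_2)\eta_3c_{\{j\}}$ for all $i\ne j$. For $n\ge2$ we have
$\theta_2-\theta_1>1+(4n+6)/10>2$, whereas $\eta_3/\eta_1=120/(n+2)_4$ gives
\[
  0<(\theta_3-\theta_2)\frac{\eta_3}{\eta_1}
  <\frac{240}{(n+2)_4}+\frac{20}{(n+2)_2}<2 .
\]
Choosing $i$ with $|c_{\{i\}}|$ maximal shows that all $c_{\{i\}}$ vanish. Then,
for fixed $i$, any two of the three numbers $c_{\{i,k\}}$ sum to zero, so these
vanish as well. Thus $\nabla\pi=0$.
\end{proof}

\subsection{The error estimate}

Define $\snh^*$ by applying~\eqref{eq:recover} to each component, with $-f$ in
place of $f$.

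\begin{theorem}\label{thm:elas}
Let $N=3$ and $p\ge0$. If $r\ge p+2$, then $\sigma_h$, $u_h$, $\hat u_h$,
$\alpha_h$ and $\snh^*$ are unique, and~\eqref{eq:main} and
$|\alpha-\alpha_h|\le C\EE$ hold with $C$ independent of $\kappa$. If also
$r\ge p+\delta(3,p)$, then the method is stable, uniformly in $\kappa$. If
$r<p+\delta(3,p)$, then the stiffness matrix is singular on every colorable mesh,
and on every mesh if $p\ge3$.
\end{theorem}

\begin{proof}
The last assertion follows by placing the flux of Lemma~\ref{lem:glue} in one
component of $\sn$.

Let $r\ge p+2$, $\ww=(\sigma,u,\hat u,\sn,\alpha)\in U_h$ and $R=|\ww|_r$. Let $s$
be the symmetric part of $\sigma$. Testing with $q$ and $\beta$ gives
$\|\sigma-s\|\le R$ and $|\int_\om\tr\sigma|\le3R$. If $w\in\mathring W_h^3$ has
trace $\hat u$, then
\begin{equation}\label{eq:btau2}
  b(\ww,(\tau,0,0,0))=(g,\tau)+(u-w,\dive\tau),\qquad
  g=\mathcal As+\tfrac13\alpha I-\veps(w).
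\end{equation}
By Lemma~\ref{lem:sym}, we can choose $w$ so that $\|g\|\le CR$. Since
$\int_\om\tr g=3\kappa\int_\om\tr\sigma+\alpha|\om|$, we get $|\alpha|\le CR$ and
$\|\mathcal As-\veps(w)\|\le CR$. Korn's inequality then gives
$\|w\|_{H^1(\om)}\le C(\|\sigma\|+R)$. Testing with $v=w$, we obtain
\begin{equation}\label{eq:dev}
\begin{aligned}
  \kappa_0\|\dev s\|^2\le(\mathcal As,s)
  &=(\mathcal As-\veps(w),s)+b(\ww,(0,w,0,0))-(\sigma-s,\nabla w)\\
  &\le CR(\|\sigma\|+R).
\end{aligned}
\end{equation}

Let $\pi=\frac13\tr\sigma$, let $\pi_0$ be its elementwise mean, and let $\bar\pi$
be its mean over $\om$. Put $R'=R+\|\dev\sigma\|$. Whenever $v\in P_r(\oh)^3$
satisfies $\ip{\sn,v}_{\partial\oh}=0$, we have
\begin{equation}\label{eq:pi}
  |(\pi,\dive v)|\le R'\|v\|_{H^1(\oh)} .
\end{equation}
So Lemma~\ref{lem:pressure} gives $\|\pi-\pi_0\|\le CR'$. Next, choose
$z\in H_0^1(\om)^3$ with $\dive z=\pi_0-\bar\pi$ and
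$\|z\|_{H^1(\om)}\le C\|\pi_0-\bar\pi\|$. With $z_K$ and $z_F$ denoting mean
values, set
\[
  v|_K=z_K+\sum_{F\subset\partial K}(z_F-z_K)\,g_F .
\]
The trace and Poincar\'e inequalities give
$\|v\|_{H^1(K)}\le C\|z\|_{H^1(K)}$. By~\eqref{eq:gF}, the $L^2(F)$-projection of
$v$ onto $P_p(F)^3$ is $z_F$ from both sides of $F$, and it is zero on
$\partial\om$. Hence $\ip{\sn,v}_{\partial\oh}=0$ and
$(\pi_0,\dive v)=(\pi_0,\dive z)=\|\pi_0-\bar\pi\|^2$. Now~\eqref{eq:pi} gives
$\|\pi_0-\bar\pi\|\le CR'$. Since $|\bar\pi|\le CR$, we conclude that
\[
  \|\sigma\|\le C(R+\|\dev s\|).
\]

Together with~\eqref{eq:dev}, this yields $\|\sigma\|\le CR$, and hence
$\|w\|_{H^1(\om)}\le CR$. Using in~\eqref{eq:btau2} a diagonal matrix field $\tau$
of degree $p+1$ with $\dive\tau=u$ and $\|\tau\|\le C\|u\|$, we get $\|u\|\le CR$.
Testing with $v$ then bounds $\sum_K\|\sn\|_{K,r}^2$ by $CR^2$. We have thus proved
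the analogue of Lemma~\ref{lem:field}. The rest of the proof of
Theorem~\ref{thm:laplace}(i)--(ii) applies to each component of the traction.
\end{proof}

Since $\delta(3,p)\ge2$ for $p\ge1$, the stability threshold for elasticity is
exactly $p+\delta(3,p)$ for these degrees.

\section{Third application: the Maxwell equations}\label{sec:maxwell}

Let $\om\subset\RRR^3$ be simply connected with connected boundary. We consider
the time-harmonic Maxwell equations in the real form
\[
  \curl E-\omega H=0,\quad\curl H-\omega E=f\quad\text{in }\om,
  \qquad n\times E=0\quad\text{on }\partial\om .
\]
Here $f\in L^2(\om)^3$, and $\omega>0$ is such that $f=0$ admits only the zero
solution. Constants may now depend on $\omega$.

\subsection{Spaces and forms}

We use the ultraweak formulation of~\cite{CDG}. Its unknown is
$\uu=(E,H,\hat E,\hat H)$, where $E,H\in L^2(\om)^3$. The components $\hat E$ and
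$\hat H$ are tangential traces, on the element boundaries, of fields in
$H_0(\curl,\om)$ and $H(\curl,\om)$, respectively, with the minimal extension
norms. If $E_c$ extends $\hat E$, write
\[
  \ip{\hat E,\Phi}_{\partial K}=(\curl E_c,\Phi)_K-(E_c,\curl\Phi)_K,
\]
and likewise for $\hat H$. For $\vv=(\Phi,\Psi)$ in $V=H(\curl,\oh)^2$, set
$l(\vv)=(f,\Psi)$ and
\begin{align*}
  b(\uu,\vv)={}&(E,\curl\Phi)-\omega(H,\Phi)+\ip{\hat E,\Phi}_{\partial\oh}\\
  &+(H,\curl\Psi)-\omega(E,\Psi)+\ip{\hat H,\Psi}_{\partial\oh}.
\end{align*}
The trace terms vanish for \emph{conforming} test functions, that is, for
$\Phi\in H(\curl,\om)$ and $\Psi\in H_0(\curl,\om)$.

Let $\Ned_k(K)=P_{k-1}(K)^3+x\times P_{k-1}(K)^3$ be the N\'ed\'elec space. Its
degrees of freedom are tangential moments of degree $k-1$ on edges and $k-2$ on
faces, and moments of degree $k-3$ in the interior. We use these and the exactness
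of the associated polynomial sequences, with and without boundary
conditions~\cite{AFW,Ned}. In $U_h$, the fields lie in $P_p(\oh)^3$, and the traces
come from conforming fields that lie in $\Ned_{p+1}(K)$ on each element. In $V^r$,
both components lie in $\Ned_r(K)$ on each element. The Fortin operator
of~\cite{CDG} requires $r\ge p+3$.

\subsection{Control of the field variables}

\begin{lemma}\label{lem:maxwell}
Let $r\ge p+2$. There is an $h_0>0$, depending only on $\om$, $\omega$, $p$ and the
shape regularity, such that for $h\le h_0$,
\[
  \|E\|+\|H\|\le C|\ww|_r,\qquad\forall\ww=(E,H,\hat E,\hat H)\in U_h .
\]
\end{lemma}

\begin{proof}
It suffices to take $r=p+2$. We need three facts.

First, every $E\in L^2(\om)^3$ has an orthogonal decomposition
$E=\nabla\phi+\curl\Xi$ with $(\phi,\Xi)\in H_0^1(\om)\times H^1(\om)^3$, and
another with $(\phi,\Xi)\in H^1(\om)\times H_0^1(\om)^3$. In both,
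$\|\Xi\|_{H^1(\om)}\le C\|E\|$; see~\cite{CM}.

Second, for $\Xi\in H^1(\om)^3$, let $I_h\Xi$ be the conforming N\'ed\'elec field
of order $p+2$ that has the face and interior moments of $\Xi$ and the edge moments
of the piecewise affine Scott--Zhang interpolant of $\Xi$. Then $I_h$ maps
$H_0^1(\om)^3$ into $H_0(\curl,\om)$. Scaling, and integration by parts on each
element, give
\begin{gather*}
  h^{-1}\|\Xi-I_h\Xi\|+\|\curl I_h\Xi\|\le C\|\Xi\|_{H^1(\om)},\\
  (E,\curl(\Xi-I_h\Xi))=0,\qquad\forall E\in P_p(\oh)^3 .
\end{gather*}

Third, for $E\in P_p(\oh)^3$ and $\phi\in H^1(\om)$ there is a $\phi_h\in W_h$,
which lies in $\mathring W_h$ if $\phi\in H_0^1(\om)$, such that
\begin{equation}\label{eq:veeser}
  \|E-\nabla\phi_h\|\le C\|E-\nabla\phi\| .
\end{equation}
Indeed, on $P_p(K)^3$ the distances to $\nabla P_{p+1}(K)$ and to $\nabla H^1(K)$
are seminorms with the same kernel, so they are equivalent by scaling. Thus the
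distance from $\nabla\phi$ to $\nabla P_{p+1}(K)$ is at most
$C\|E-\nabla\phi\|_K$. By Veeser's theorem~\cite{Vee}, the squared best error in
the $H^1$-seminorm from $W_h$, or from $\mathring W_h$, is at most $C$ times the
sum of the squared elementwise best errors. This proves~\eqref{eq:veeser}.

Suppose now that the lemma is false. Then there are uniformly shape regular meshes
with $h\to0$, and trial functions with $\|E\|+\|H\|=1$ and $|\ww|_r\to0$. We omit
the sequence index. Passing to a subsequence, we may assume that $(E,H)$ converges
weakly in $L^2$. Test with the conforming N\'ed\'elec interpolants of
$\Phi\in C^\infty(\overline\om)^3$ and $\Psi\in C_0^\infty(\om)^3$. This shows that
the limit solves the homogeneous problem, including its boundary condition. So the
limit is zero.

Write $E=\nabla\phi+\curl\Xi$ with $\phi\in H_0^1(\om)$. Then
\[
  \|\curl\Xi\|^2=(E,\curl I_h\Xi)=b(\ww,(I_h\Xi,0))+\omega(H,I_h\Xi).
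\]
The right side tends to zero, because $H$ tends weakly to zero and the fields
$I_h\Xi$ are precompact in $L^2$ by Rellich's theorem. Hence~\eqref{eq:veeser}
gives $\phi_h\in\mathring W_h$ with $\|E-\nabla\phi_h\|\to0$, and
\[
  \|E\|^2=(E,E-\nabla\phi_h)-\omega^{-1}b(\ww,(0,\nabla\phi_h))\to0 .
\]
For $H$, use the other decomposition and the conforming test functions
$(0,I_h\Xi)$ and $(\nabla\phi_h,0)$. This gives $\|H\|\to0$ in the same way, which
is a contradiction.
\end{proof}

\subsection{The error estimate and the null vectors}

\begin{theorem}\label{thm:maxwell}
Let $r\ge p+2$ and $h\le h_0$. Then $E_h$ and $H_h$ are the same for all solutions
of~\eqref{eq:dpg}, and
\[
  \|E-E_h\|+\|H-H_h\|\le C\EE .
\]
If also $r\ge p+\delta(3,p)$, then the method is stable. In the remaining cases,
namely $r=p+2$ with $p=3$ or $p\ge5$, the stiffness matrix is singular on every
tetrahedral mesh, whatever its size.
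\end{theorem}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:maxwell} and
Theorem~\ref{thm:abstract}.

For stability, let $\ww\in U_h$, and let $R_K$ be the norm of the functional
$\ip{\hat E,\cdot}_{\partial K}$ on $\Ned_r(K)\subset H(\curl,K)$. By
Lemma~\ref{lem:maxwell}, $\sum_KR_K^2\le C|\ww|_r^2$. It suffices to extend
$\hat E$ into each $K$ with $H(\curl,K)$-norm at most $CR_K$, since such extensions
join to a conforming field. The argument for $\hat H$ is identical.

Let $E_c\in\Ned_{p+1}(K)$ be any extension, and let
$\mu=n\cdot\curl E_c\in P_p(\partial K)$. For $v\in P_r(K)$ we have
$\ip{\mu,v}_{\partial K}=\ip{\hat E,\nabla v}_{\partial K}$.
So~\eqref{eq:flux2} gives $h_K^{1/2}\|\mu\|_{\partial K}\le CR_K$. A right inverse
of $n\cdot\curl$ on the reference element provides $E_1\in\Ned_{p+1}(K)$ with
$n\cdot\curl E_1=\mu$ and $\|E_1\|_{H(\curl,K)}\le CR_K$. By exactness, $E_c$ has
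the same tangential trace as $E_1+\nabla\phi$ for some $\phi\in P_{p+1}(K)$. Every
divergence-free $\tau\in P_{p+1}(K)^3$ equals $\curl\Phi$ for some
$\Phi\in\Ned_{p+2}(K)$ with $\|\Phi\|_K\le C\|\tau\|_K$. Therefore
\[
  (\nabla\phi,\tau)_K=(\curl E_1,\Phi)_K-(E_1,\tau)_K-\ip{\hat E,\Phi}_{\partial K}
  \le CR_K\|\tau\|_K .
\]
By Lemma~\ref{lem:grad}, we can change $\phi$ by a member of
$\mathring P_{p+1}(K)$ so that $\|\nabla\phi\|_K\le CR_K$. Then $E_1+\nabla\phi$ is
the required extension.

Finally, let $r=p+2$ with $p=3$ or $p\ge5$, and choose $0\ne a\in A_p$. Note that
$a$ has exact degree $p$. We regard vector fields as $1$-forms. On a triangle $F$,
let $\Ned_k(F)$ be the trace space of $\Ned_k(K)$, and let $\mathring\Ned_k(F)$
consist of its members with zero trace on the edges. The $2$-form
$a\,d\lambda_1\wedge d\lambda_2$ is invariant under permutations of the vertices of
$F$. By exactness, it equals $d\vartheta$ for some $\vartheta\in\Ned_{p+1}(F)$. The
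$1$-forms with coefficients in $P_p(F)$ are dual to $\mathring\Ned_{p+2}(F)$, since
they give the face degrees of freedom. After subtracting one of them from
$\vartheta$, we have
\begin{equation}\label{eq:theta}
  \int_F\vartheta\wedge\psi=0,\qquad\forall\psi\in\mathring\Ned_{p+2}(F).
\end{equation}
Now average $\vartheta$ over the permutations of the vertices. This
preserves~\eqref{eq:theta}. Neither operation changes the part of $d\vartheta$ of
degree $p$, so $\vartheta\ne0$.

Being invariant, $\vartheta$ defines a form on every face of the mesh without any
choice of numbering, and these forms have equal traces on common edges. They
therefore constitute a nonzero discrete trace $\hat H$. On an element $K$, the
functional
\[
  \ip{\hat H,\Psi}_{\partial K}=\int_{\partial K}\vartheta\wedge\Psi
\]
changes sign when $\Psi$ is pulled back by a transposition of vertices, since that
map preserves $\vartheta$ and reverses orientation. So we may replace
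$\Psi\in\Ned_{p+2}(K)$ by its alternating part. That part has zero trace on each
edge, because exchanging the other two vertices fixes the edge pointwise. Its face
traces thus lie in $\mathring\Ned_{p+2}(F)$, and the integral vanishes
by~\eqref{eq:theta}. Hence $(0,0,0,\hat H)$ is a null vector.
\end{proof}

For elasticity and the Maxwell equations, we have not determined whether the field
variables remain quasioptimal at $r=p+1$ for general $p$, as they do for the
Laplace equation.

\end{document}
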